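\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\injdim}{\operatorname{inj\,dim}}
\newcommand{\pd}{\operatorname{proj\,dim}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathsf{R}\mathrm{Hom}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\zz}{\operatorname{Z}}
\newcommand{\col}{\mathsf{C}}
\newcommand{\lotimes}{\otimes^{\mathsf{L}}}
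\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sprod}{{\textstyle\prod^{\lambda}}}
\newcommand{\rprod}{{\textstyle\prod^{*}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The range of rigidity of Ext]{The range of rigidity of Ext with
  coefficients in residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Let $M$ be a module over a commutative noetherian ring $R$. We prove
  that $M$ has injective dimension less than $n$ if and only if
  $\Ext^n_R(k(\fp),M)$ and $\hh^{n+1}_{\fp R_\fp}(M_\fp)$ vanish for
  all primes $\fp$. Thus $\dim R$ can be replaced by $\dim M$ in a
  theorem of Christensen, Ferraro, and Thompson. For a single prime
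  $\fp$ we show that $\Ext^*_R(k(\fp),-)$ is rigid from degree
  $\dim R_\fp+\pd_{R/\fp}k(\fp)$ onwards. This bound is exact at every
  prime of a ring essentially of finite type over $\ZZ$, a field, or a
  complete local ring. For arbitrary $R$ it is within $2$ of the best
  bound, and it is exact under the Continuum Hypothesis. The modules
  that show this are built from big Cohen--Macaulay modules by
  iterated reduced products.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $R$ be a commutative noetherian ring. Christensen and Iyengar
\cite{CI} showed that the functors $\Ext^*_R(k(\fp),-)$, where
$k(\fp)$ runs through the residue fields of $R$, detect injective
dimension. It is natural to ask when one degree suffices for the
test. For a prime ideal $\fp$, write $\rho(\fp)$ for the infimum of
the integers $n\ge0$ such that
\begin{equation*}
  \Ext^n_R(k(\fp),M)=0 \quad\text{implies}\quad
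  \Ext^i_R(k(\fp),M)=0 \ \text{ for all } i\ge n
\end{equation*}
for every $R$-module $M$; this is the degree where \emph{rigidity}
sets in. Christensen, Iyengar, and Marley \cite{CIM} proved
$\rho(\fp)\le\dim R_\fp+\pd_RR_\fp$. Christensen, Ferraro, and
Thompson \cite{CFT} proved $\rho(\fp)\le\dim R$, by an argument that
yields $\rho(\fp)\le\dim R_\fp+\dim R/\fp$. Their main result,
\cite[Theorem~3.1]{CFT}, says that an $R$-complex $M$ has
$\injdim_RM<n$ provided that $\Ext^n_R(k(\fp),M)$ vanishes for all
$\fp$ and $n\ge\dim R+\sup\hh^*(M)$.

Our first result, proved in Section~\ref{sec:id}, replaces the bound
on $n$ by a condition that is necessary as well as sufficient. It
applies to rings of any Krull dimension.

\begin{theorem*}
  Let $M$ be an $R$-complex and $n\ge\sup\hh^*(M)$ an integer. One has
  $\injdim_RM<n$ if and only if
  \begin{equation*}
    \Ext^n_R(k(\fp),M)=0 \quad\text{and}\quad
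    \hh^{n+1}_{\fp R_\fp}(M_\fp)=0
  \end{equation*}
  hold for every prime ideal $\fp$. The second condition is automatic
  for $n\ge\dim_RM$.
\end{theorem*}

\noindent
As $\dim_RM$ is at most $\dim R+\sup\hh^*(M)$, this contains
\cite[Theorem~3.1]{CFT}.

Most of the paper is about the value of $\rho(\fp)$. The next
statement collects results from Sections~\ref{sec:rigid}
and~\ref{sec:failure}.

\begin{theorem*}
  For every prime ideal $\fp$ in $R$ there are inequalities
  \begin{equation*}
    \dim R_\fp+\pd_{R/\fp}k(\fp)-2 \;\le\; \rho(\fp) \;\le\;
    \dim R_\fp+\pd_{R/\fp}k(\fp)\,.
  \end{equation*}
  Equality holds on the right if $R$ is essentially of finite type
  over $\ZZ$, a field, or a complete local ring, and if $R$ is an
  algebra over the real numbers. Under the Continuum Hypothesis it
  holds for every $R$.
\end{theorem*}

\noindent
The upper bound is never larger than those of \cite{CFT,CIM}, and it
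can be smaller than both; see Example~\ref{exa:both}. For the rings
listed in the theorem we obtain the formula
\begin{equation*}
  \rho(\fp)=\dim R_\fp+\min\{\dim R/\fp,\,t+1\}
  \quad\text{if}\quad |R/\fp|=\aleph_t\,.
\end{equation*}
In particular, rigidity in degree $2$ for the field of fractions of
$\mathbb{C}[x,y,z]$ is equivalent to the Continuum Hypothesis. By
contrast, $\Tor^R_*(k(\fp),-)$ is always rigid from degree
$\dim R_\fp$ onwards; see \cite[Theorem~1.1]{CIM}. We do not know if
equality for all rings can be proved without the Continuum Hypothesis;
Remark~\ref{rmk:open} describes the case that remains.

The main difficulty is the lower bound, which calls for modules whose
Ext with $k(\fp)$ starts late. Osofsky \cite{Os} computed the
projective dimension of the field of fractions $Q$ of polynomial rings
and of certain regular local rings, but that only tells where
$\Ext^*_R(Q,-)$ ends. For a polynomial ring over a field, a conjecture
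of Gruson predicts that $\Ext^*_R(Q,R)$ is concentrated in degree
$\pd_RQ$; Nakamura \cite[Section~4]{Na} proved this when that degree
is $2$. We do not address the conjecture. Instead, we start from big
Cohen--Macaulay modules at primes that contain $\fp$ and move their
Ext up, one degree at a time, by means of reduced products.
\begin{equation*}
  \ast \ \ \ast \ \ \ast
\end{equation*}
Throughout, $R$ is a commutative noetherian ring, complexes are indexed
cohomologically, and $\simeq$ marks isomorphisms in the derived
category. We work in ZFC unless otherwise stated.

\begin{chunk}
  \label{depth}
  The dimension of a module is that of its support, and for an
  $R$-complex $X$ one sets
  $\dim_RX=\sup\{\dim_R\hh^i(X)+i \mid \hh^i(X)\ne0\}$. Local
  cohomology is computed by a \v{C}ech complex, so it commutes with
  localization.

  Let $(R,\m,k)$ be local. Since the \v{C}ech complex is bounded, the
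  spectral sequence $\hh^a_\m(\hh^b(X))\Rightarrow\hh^{a+b}_\m(X)$
  converges, and Grothendieck's vanishing theorem gives
  \begin{equation}
    \label{eq:groth}
    \sup\hh^*_\m(X)\le\dim_RX\,.
  \end{equation}
  If $K$ is the Koszul complex on a set of generators of $\m$, then by
  \cite[Theorem~2.1]{FI} one has
  \begin{equation}
    \label{eq:depth}
    \depth_RX=\inf\Ext^*_R(k,X)=\inf\hh^*(\Hom_R(K,X))
    =\inf\hh^*_\m(X)\,.
  \end{equation}
  We also need \cite[Proposition~3.2]{CIM}: If $\Ext^n_R(k,X)$
  vanishes for an integer $n\ge\sup\hh^*_\m(X)$, then so does
  $\Ext^i_R(k,X)$ for every $i\ge n$.
\end{chunk}

\begin{chunk}
  \label{coloc}
  For a subset $T$ of $R$ and an $R$-complex $X$ set
  \begin{equation*}
    \col_T(X)=\RHom_R(R[T^{-1}],X)\,,
  \end{equation*}
  and write $\col_s$ for $\col_{\{s\}}$. The functor $\col_T$ commutes
  with products, and one has $\col_T(V)\simeq V$ for every
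  $R[T^{-1}]$-module $V$. For such a module, adjunction also gives
  $\RHom_R(V,X)\simeq\RHom_R(V,\col_T(X))$. In particular, one has
  $\col_T\simeq\col_T\col_{T'}$ for $T'\subseteq T$. Thus $\col_T(X)$
  is acyclic if $\col_s(X)$ is acyclic for some $s\in T$.
\end{chunk}

\section{Rigidity of Ext}
\label{sec:rigid}
\noindent
The theorem in this section lowers the bound in
\cite[Porism~3.2]{CFT}. As in \cite{CFT,CIM}, the proof rests on an
estimate for the local cohomology of $\RHom_R(R_\fp,M)$. The gain
comes from applying Koszul complexes to $M$ before colocalizing.

\begin{lemma}
  \label{lem:min}
  Let $\fa$ be a proper ideal in $R$, let $F$ be a flat $R$-module,
  and let $c\ge0$ be an integer. Assume that $\pd_{R/\fq}F/\fq F\le c$
  holds for every prime $\fq$ minimal over $\fa$. One then has
  $\Ext^i_R(F,N)=0$ for all $i>c$ and all $R/\fa$-modules $N$;
  equivalently, $\pd_{R/\fa}F/\fa F\le c$.
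\end{lemma}

\begin{proof}
  As $F$ is flat, one has
  $\Ext^*_R(F,N)\cong\Ext^*_{R/\mathfrak b}(F/\mathfrak bF,N)$ for
  every ideal $\mathfrak b$ and every $R/\mathfrak b$-module $N$. The
  ideal $\fa$ contains a product of primes minimal over it. Hence
  every $R/\fa$-module has a finite filtration in which each quotient
  is annihilated by one of these primes, and the assertions follow.
\end{proof}

\begin{theorem}
  \label{thm:upper}
  Let $\fp$ be a prime ideal in $R$ and $M$ an $R$-complex. If
  $\Ext^n_R(k(\fp),M)$ vanishes for an integer
  \begin{equation*}
    n\ge\dim R_\fp+\pd_{R/\fp}k(\fp)+\sup\hh^*(M)\,,
  \end{equation*}
  then $\Ext^i_R(k(\fp),M)$ vanishes for every $i\ge n$.
\end{theorem}

\begin{proof}
  Set $h=\dim R_\fp$, $e=\pd_{R/\fp}k(\fp)$, and $s=\sup\hh^*(M)$. We
  can assume that $e$ and $s$ are integers. Let $I$ be a
  semi-injective resolution of $M$. Replacing $M$ by the hard
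  truncation $I^{\ge s-1}$ changes neither $s$ nor
  $\Ext^i_R(k(\fp),M)$ for $i\ge s$, so we can also assume that
  $\hh^*(M)$ is bounded. Set $X=\RHom_R(R_\fp,M)$. Adjunction gives
  $\Ext^*_R(k(\fp),M)\cong\Ext^*_{R_\fp}(k(\fp),X)$, so by the last
  statement in \ref{depth} it is enough to prove
  $\sup\hh^*_{\fp R_\fp}(X)\le h+e+s$.

  Choose $x_1,\dots,x_h\in\fp$ that form a system of parameters for
  $R_\fp$. For $u\ge1$ let $K_u$ be the Koszul complex on
  $x_1^u,\dots,x_h^u$ and $\fa_u$ the ideal these elements
  generate. The cohomology of $\Hom_R(K_u,M)$ is bounded, annihilated
  by $\fa_u$, and zero in degrees above $h+s$. A prime $\fq\ne\fp$
  minimal over $\fa_u$ is not contained in $\fp$, so it satisfies
  $R_\fp/\fq R_\fp=0$. Thus Lemma~\ref{lem:min} gives
  $\Ext^i_R(R_\fp,N)=0$ for $i>e$ and every $R/\fa_u$-module $N$. By
  induction on the number of nonzero cohomology modules, the complex
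  \begin{equation*}
    \RHom_R(R_\fp,\Hom_R(K_u,M))\simeq\Hom_R(K_u,X)
  \end{equation*}
  has no cohomology in degrees above $h+e+s$. This suffices, as
  $\hh^i_{\fp R_\fp}(X)$ is the direct limit of the modules
  $\hh^i(\Hom_R(K_u,X))$.
\end{proof}

\begin{remark}
  Reducing a projective resolution of $R_\fp$ modulo $\fp$ shows that
  $\pd_{R/\fp}k(\fp)$ is at most $\pd_RR_\fp$. It is also at most
  $\dim R/\fp$; see \eqref{eq:pd} below. Hence
  Theorem~\ref{thm:upper} implies the bounds from \cite{CFT,CIM}
  quoted in the Introduction.
\end{remark}

\section{Injective dimension}
\label{sec:id}
\noindent
When Ext vanishes at all primes at once, one can go below the bound in
Theorem~\ref{thm:upper}. The next theorem and its corollary strengthen
\cite[Theorem~3.1]{CFT}. The idea of passing to a maximal offending
prime, where certain Ext modules become vector spaces, comes from the
proof of \cite[Theorem~1.1]{CI}.

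\begin{theorem}
  \label{thm:id}
  Let $M$ be an $R$-complex and $n\ge\sup\hh^*(M)$ an integer. The
  following conditions are equivalent.
  \begin{enumerate}
  \item[(i)] $\injdim_RM<n$.
  \item[(ii)] $\Ext^n_R(k(\fp),M)=0$ and
    $\hh^{n+1}_{\fp R_\fp}(M_\fp)=0$ hold for every prime ideal $\fp$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $I$ be a semi-injective resolution of $M$. One has
  \begin{equation*}
    \Ext^*_R(k(\fp),M)=\hh^*(\Hom_R(k(\fp),I)) \quad\text{and}\quad
    \hh^*_{\fp R_\fp}(M_\fp)\cong\hh^*(\Gamma_\fp I)_\fp\,.
  \end{equation*}
  Under (i) one can choose $I$ with $I^i=0$ for $i\ge n$, and (ii)
  follows.

  Assume (ii), and choose $I$ minimal, so that the module of cycles
  $\zz^i(I)$ is essential in $I^i$ for every $i$; see
  \cite[Appendix~B]{Kr}. Suppose that $I^n\oplus I^{n+1}$ is nonzero,
  and let $\fp$ be maximal among its associated primes. Consider the
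  subcomplex $X=(0:_I\fp)$ of $I$. For $j\in\{n,n+1\}$ the module
  $I^j$ is a direct sum of injective envelopes
  $\operatorname{E}_R(R/\fq)$ where no $\fq$ strictly contains
  $\fp$. Hence $\Gamma_\fp I^j$ is a direct sum of copies of
  $\operatorname{E}_R(R/\fp)$, and $X^j$ is a $k(\fp)$-vector space.

  For these two values of $j$ the differential
  $\partial\colon X^{j-1}\to X^j$ is zero. Indeed, given $x\ne0$ in
  $X^{j-1}$, there is an $r\in R$ such that $rx$ is a nonzero
  cycle. As $\fp x=0$, the element $r$ is not in $\fp$, so it acts
  bijectively on $X^j$, and $r\partial(x)=0$ forces $\partial(x)=0$.
  Since $\Hom_R(k(\fp),I)=\Hom_R(k(\fp),X)$, one now has
  \begin{equation*}
    X^n\cong\Hom_R(k(\fp),X^n)=\Ext^n_R(k(\fp),M)=0\,.
  \end{equation*}
  Thus $\Gamma_\fp I^n=0$, and $\fp$ must be associated to
  $I^{n+1}$. By minimality, $X^{n+1}$ then contains a nonzero
  cycle. Its annihilator is $\fp$, and $\Gamma_\fp I$ has no nonzero
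  boundaries in degree $n+1$, so one gets
  $\hh^{n+1}(\Gamma_\fp I)_\fp\ne0$. This contradicts (ii).

  We have shown, in particular, that $I^n$ is zero. If $I^i=0$ holds
  for some $i\ge n$, then one has $\zz^{i+1}(I)\cong\hh^{i+1}(M)=0$
  and hence $I^{i+1}=0$. So (i) follows by induction.
\end{proof}

\begin{corollary}
  \label{cor:id}
  Let $M$ be an $R$-complex and $n\ge\dim_RM$ an integer. If
  $\Ext^n_R(k(\fp),M)$ vanishes for every prime ideal $\fp$, then one
  has $\injdim_RM<n$.
\end{corollary}

\begin{proof}
  Both $\sup\hh^*(M)$ and $\dim_{R_\fp}M_\fp$ are at most
  $\dim_RM$. Now combine \eqref{eq:groth} with Theorem~\ref{thm:id}.
\end{proof}

The bound in the corollary is sharp, and the corollary cannot be
proved one prime at a time; see Examples~\ref{exa:sharp}
and~\ref{exa:Z}.

\section{Fields of fractions}
\label{sec:fractions}
\noindent
In this section we relate the projective dimension of a field of
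fractions to the existence of certain trees of prime ideals. In the
next section these trees serve as index sets for reduced products.

\begin{chunk}
  \label{level}
  Let $\fq$ be a prime ideal in $R$ and $T$ a subset of
  $R\setminus\fq$. We say that the pair $(\fq,T)$ \emph{reaches level
    $1$} if $\fq+(t)\ne R$ holds for some $t\in T$. For $c\ge1$, it
  \emph{reaches level $c+1$} if there exist an infinite cardinal
  $\lambda$, a subset $T'\subseteq T$ with $|T'|\le\lambda$, and a set
  $J$ of prime ideals with $|J|>\lambda$, such that for every
  $\fr\in J$:
  \begin{itemize}
  \item $\fr$ contains $\fq$, and $\hgt(\fr/\fq)=1$;
  \item $\fr$ meets $T$ but not $T'$;
  \item $(\fr,T')$ reaches level $c$.
  \end{itemize}
  The prime $\fq$ reaches level $c$ if some pair $(\fq,T)$ does. By
  convention, every prime reaches level $0$. If the zero ideal of
  $R/\fq$ reaches level $c$, then so does $\fq$: just choose one
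  representative in $R$ for each element of $T$.

  We will use repeatedly that an element $x\notin\fq$ lies in only
  finitely many primes $\fr\supset\fq$ with $\hgt(\fr/\fq)=1$, as
  these are minimal over $\fq+(x)$.
\end{chunk}

For the rest of this section $D$ is a noetherian domain with field of
fractions $Q$. Let $\tau(D)$ be the least integer $t\ge0$ with
$|D|\le\aleph_t$, or $\infty$ if there is none. We use two classical
facts. A countably generated flat $D$-module has projective dimension
at most $1$; see \cite[Th\'eor\`eme~I.3.2]{La}. A module with a
continuous well-ordered filtration whose quotients have projective
dimension at most $c$ has projective dimension at most $c$; see
\cite[Proposition~3]{Au}.

\begin{lemma}
  \label{lem:chain}
  Let $T$ be a subset of $D\setminus\{0\}$ and $c\ge1$ an integer. If
  $\pd_DD[T^{-1}]\ge c$ holds, then there is a chain of primes
  $0=\fq_0\subsetneq\dots\subsetneq\fq_c$ such that for
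  $0\le j\le c-2$ the image of $T$ in $D/\fq_j$ has cardinality at
  least $\aleph_{c-1-j}$.
\end{lemma}

\begin{proof}
  For $c=1$ the assertion is that $D$ is not a field, which is
  clear. Let $c\ge2$. The set $T$ is then uncountable. Enumerate it as
  $\{t_\alpha\mid\alpha<|T|\}$, and set
  $T_\alpha=\{t_\beta\mid\beta<\alpha\}$ and
  $D_\alpha=D[T_\alpha^{-1}]$. The modules $D_\alpha$ form a
  continuous chain that starts at $D$ and has union $D[T^{-1}]$. The
  submodules $t_\alpha^{-u}D_\alpha$, for $u\ge0$, give a filtration
  of $D_{\alpha+1}/D_\alpha$ with quotients isomorphic to
  $D_\alpha/t_\alpha D_\alpha$. Hence there is an $\alpha$ with
  $\pd_DD_\alpha/t_\alpha D_\alpha\ge c$. As $\pd_DD/(t_\alpha)\le1$,
  this module has projective dimension at least $c-1$ over
  $D/(t_\alpha)$. By Lemma~\ref{lem:min} there is a prime
  $\fq_1\ni t_\alpha$ with
  \begin{equation*}
    \pd_{D/\fq_1}D_\alpha/\fq_1D_\alpha\ge c-1\,;
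  \end{equation*}
  in particular, $\fq_1$ does not meet $T_\alpha$. The induction
  hypothesis, applied to the image of $T_\alpha$ in $D/\fq_1$,
  provides the rest of the chain and the estimates for $j\ge1$. For
  $j=0$ and $c\ge3$ it yields $|T|>|T_\alpha|\ge\aleph_{c-2}$, and for
  $c=2$ we already know that $T$ is uncountable.
\end{proof}

In particular one recovers the inequality
\begin{equation}
  \label{eq:pd}
  \pd_DQ\le\min\{\dim D,\,\tau(D)+1\}\,,
\end{equation}
which is known for all flat modules from \cite{GJ,RG}.

\begin{chunk}
  Let $\kappa$ be an infinite cardinal. We call a prime ideal $\fr$ in
  $D$ \emph{$\kappa$-branching} if there is a set
  $A\subseteq D\setminus\{0\}$ with $|A|\le\kappa$ and the following
  property: For every prime $\fq\subset\fr$ with $\fq\cap A=\emptyset$
  and $\hgt(\fr/\fq)\ge2$, there are at least $\kappa$ primes $\fq'$
  between $\fq$ and $\fr$ that meet $A$ and satisfy
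  $\hgt(\fq'/\fq)=1$.
\end{chunk}

The next proof uses pencils of elements, a device familiar from
countable prime avoidance; cf.\ \cite{SV}.

\begin{lemma}
  \label{lem:pencil}
  A prime ideal $\fr$ in $D$ is $\kappa$-branching under either of the
  following conditions.
  \begin{enumerate}
  \item[(a)] $|D/\fr|\ge\kappa$.
  \item[(b)] There exist $z\ne0$ in $\fr$ and $U\subseteq D$ with
    $|U|=\kappa$ such that $u-v$ is invertible in $D[z^{-1}]$ for all
    $u\ne v$ in $U$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We can assume $\fr\ne0$. In case (a), let $z$ be any nonzero element
  of $\fr$ and $U$ a set of $\kappa$ elements that are distinct modulo
  $\fr$. In both cases, then, the elements of $U$ are distinct modulo
  every prime that lies in $\fr$ and does not contain $z$. Let $S$ be
  a countable subring of $D$ that contains a set of generators of
  $\fr$. Let $A$ consist of $z$ and the nonzero elements of the form
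  $y+uz$ with $y\in S$ and $u\in U$.

  Let $\fq\subset\fr$ be a prime with $\fq\cap A=\emptyset$ and
  $\hgt(\fr/\fq)\ge2$. The primes minimal over $\fq+(z)$ have height
  one over $\fq$, so none of them contains $S\cap\fr$. By prime
  avoidance in $S$, there is an element $y\in S\cap\fr$ outside all of
  them. For $u\in U$ the element $y+uz$ belongs to $\fr$, and it does
  not belong to $\fq$, since $y\notin\fq+(z)$. Choose a prime
  $\fq_u\subseteq\fr$ minimal over $\fq+(y+uz)$. It meets $A$ and has
  height one over $\fq$. It does not contain $z$, for otherwise it
  would be minimal over $\fq+(z)$ and contain $y$. If $\fq_u=\fq_v$,
  then this prime contains $(u-v)z$ and hence $u-v$, which forces
  $u=v$.
\end{proof}

\begin{lemma}
  \label{lem:tree}
  Let $c\ge1$ and let $0=\fq_0\subsetneq\dots\subsetneq\fq_c$ be a
  chain of primes in $D$. If $\fq_j$ is $\aleph_{c+1-j}$-branching for
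  $2\le j\le c$, then the zero ideal reaches level $c$.
\end{lemma}

\begin{proof}
  Let $A_j$ be a set that witnesses the assumption on $\fq_j$, and
  choose $t\ne0$ in $\fq_1$. Set $T_1=\{t\}$ and
  $T_i=T_{i-1}\cup A_{c+2-i}$ for $2\le i\le c$; one has
  $|T_i|\le\aleph_{i-1}$. We show by induction on $i$ that $(\fq,T_i)$
  reaches level $i$ for every prime $\fq\subsetneq\fq_{c+1-i}$ that
  does not meet $T_i$. The lemma is the case $i=c$ and $\fq=0$.

  For $i=1$ one has $\fq+(t)\subseteq\fq_c$. Let $i\ge2$ and set
  $j=c+2-i$. As $\fq\subsetneq\fq_{j-1}\subsetneq\fq_j$, there are at
  least $\aleph_{i-1}$ primes $\fq'\subsetneq\fq_j$ of height one over
  $\fq$ that meet $A_j$, and hence $T_i$. At most $\aleph_{i-2}$ of
  them meet $T_{i-1}$; let $J$ be the set of the others. For
  $\fq'\in J$ the pair $(\fq',T_{i-1})$ reaches level $i-1$ by the
  induction hypothesis. So the conditions in \ref{level} are met with
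  $T'=T_{i-1}$ and $\lambda=\aleph_{i-2}$.
\end{proof}

Domains with $\pd_DQ\le1$ were studied by Kaplansky \cite{Ka} in the
local case, and Lee \cite{Le} characterized them by a decomposition of
$Q/D$ into countably generated modules. The next proof constructs such
a decomposition.

\begin{lemma}
  \label{lem:two}
  If $\pd_DQ\ge2$ holds, then the zero ideal reaches level $2$.
\end{lemma}

\begin{proof}
  It is enough to find an element $t\ne0$ such that $\fr+(t)\ne D$
  holds for uncountably many primes $\fr$ of height one. Indeed, one
  then discards the finitely many that contain $t$ and takes
  $T=D\setminus\{0\}$, $T'=\{t\}$, and $\lambda=\aleph_0$.

  Suppose that there is no such $t$. Form the graph whose vertices are
  the primes of height one, with two of them joined if they are not
  comaximal. Every vertex has countably many neighbors, so every
  connected component $G$ is countable. Let $D_G$ be the union of the
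  modules $(D:_Q\fa)$, where $\fa$ runs through the finite products of
  primes in $G$; it is a countably generated submodule of $Q$. Every
  element of $Q/D$ is annihilated by a product of primes of height
  one, and products from different components are comaximal. The
  Chinese Remainder Theorem therefore gives
  \begin{equation*}
    Q/D=\bigoplus_GD_G/D\,.
  \end{equation*}
  Thus $Q/D_G$ is isomorphic to a summand of $Q/D$, so it has flat
  dimension at most $1$, and $D_G$ is flat. Consequently $D_G$ has
  projective dimension at most $1$. The same then holds for $D_G/D$,
  for $Q/D$, and for $Q$, which is a contradiction.
\end{proof}

\begin{chunk}
  \label{rich}
  We call the domain $D$ \emph{rich} if at least one of the following
  holds.
  \begin{itemize}
  \item $|D|>2^{\aleph_0}$.
  \item There exist $z\ne0$ in $D$ and $U\subseteq D$ with $|U|=|D|$
    such that $u-v$ is invertible in $D[z^{-1}]$ for all $u\ne v$ in
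    $U$.
  \end{itemize}
\end{chunk}

\begin{proposition}
  \label{prp:level}
  Let $c\ge0$ be an integer. The zero ideal of $D$ reaches level $c$
  in each of the following cases.
  \begin{enumerate}
  \item[(a)] $c\le\min\{\pd_DQ,\,2\}$.
  \item[(b)] $c\le\pd_DQ-2$.
  \item[(c)] $D$ is rich and $c\le\min\{\dim D,\,\tau(D)+1\}$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  There is nothing to prove for $c=0$. For $c=1$ each hypothesis
  implies that $D$ is not a field, which is all that is required. Let
  $c\ge2$. Case (a) is Lemma~\ref{lem:two}. In case (b),
  Lemma~\ref{lem:chain} applied with $c+2$ yields a chain of primes
  with $|D/\fq_j|\ge\aleph_{c+1-j}$ for $j\le c$, so
  Lemmas~\ref{lem:pencil} and~\ref{lem:tree} apply.

  In case (c) one has $|D|\ge\aleph_{c-1}$, and $D$ has a chain of
  primes of length $c$. By Lemma~\ref{lem:tree} it suffices to show
  that every prime $\fr$ is $\kappa$-branching for
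  $\aleph_0\le\kappa\le\aleph_{c-1}$. Assume first that
  $|D|>2^{\aleph_0}$. By Krull's intersection theorem, $D$ embeds into
  $\prod_{u\ge1}D/\fr^u$. If one had $|D/\fr|\le\aleph_{c-2}$, then
  every factor would obey the same bound, and Hausdorff's formula
  would give
  \begin{equation*}
    |D|\le\aleph_{c-2}^{\aleph_0}=\max\{\aleph_{c-2},2^{\aleph_0}\}<|D|\,.
  \end{equation*}
  So $|D/\fr|\ge\aleph_{c-1}$ holds, and Lemma~\ref{lem:pencil}(a)
  applies. Now assume that $z$ and $U$ are as in \ref{rich}. If
  $z\notin\fr$, then $U$ embeds into $D/\fr$, and
  Lemma~\ref{lem:pencil}(a) applies again. If $z\in\fr$, then
  Lemma~\ref{lem:pencil}(b) applies with a subset of $U$.
\end{proof}

\section{Failure of rigidity}
\label{sec:failure}
\noindent
The main result of this section, Theorem~\ref{thm:main}, bounds
$\rho(\fp)$ from below. Fix a prime ideal $\fp$ in $R$ and set
$h=\dim R_\fp$. Let $K$ be the Koszul complex on a set of generators
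of $\fp$, and let $\cB$ be the class of $R$-modules $V$ with
\begin{equation*}
  h\le\inf\hh^*(\Hom_R(K,V))<\infty\,.
\end{equation*}
By \eqref{eq:groth} and \eqref{eq:depth}, an $R_\fp$-module in $\cB$
has depth exactly $h$.

By theorems of Hochster \cite{Ho} and Andr\'e \cite{An}, every
noetherian local ring has a \emph{big Cohen--Macaulay module}: a
module $B$ on which some system of parameters is a regular sequence
and which satisfies $B\ne\m B$ for the maximal ideal $\m$.

\begin{lemma}
  \label{lem:bcm}
  Let $\fq\supseteq\fp$ be a prime of height $d$ and $B$ a big
  Cohen--Macaulay $R_\fq$-module. Set $L=\hh^d_{\fq R_\fq}(B)$ and
  $E=\operatorname{E}_R(R/\fq)$. The $R_\fq$-module $V=\Hom_R(L,E)$
  belongs to $\cB$, and $\col_s(V)$ is acyclic for every $s\in\fq$.
\end{lemma}

\begin{proof}
  As $L$ is $\fq$-torsion, one has
  $\col_s(V)\simeq\Hom_R(L[s^{-1}],E)=0$ for $s\in\fq$. Let $C$ be the
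  \v{C}ech complex over $R_\fq$ on a $B$-regular system of
  parameters. One has $L\simeq\Sigma^dC\otimes_{R_\fq}B$ and hence
  \begin{equation*}
    K\otimes_RL\simeq\Sigma^d(K\otimes_RC)\lotimes_{R_\fq}B\,.
  \end{equation*}
  The cohomology of $K_\fq$ is annihilated by $\fp$ and lies in
  nonpositive degrees, so \eqref{eq:groth} gives
  $\sup\hh^*(K\otimes_RC)\le\dim R_\fq/\fp R_\fq\le d-h$. It follows
  that $\sup\hh^*(K\otimes_RL)\le-h$. Further, $K\otimes_RL$ is not
  acyclic, because one has
  \begin{equation*}
    k(\fq)\lotimes_{R_\fq}(K\otimes_RL)\simeq
    \Sigma^d(K\otimes_Rk(\fq))\otimes_{k(\fq)}(k(\fq)\lotimes_{R_\fq}B)\,,
  \end{equation*}
  where $K\otimes_Rk(\fq)$ has zero differential and $B\ne\fq B$. The
  functor $\Hom_R(-,E)$ is exact and faithful on $R_\fq$-modules, so
  the isomorphism $\Hom_R(K,V)\cong\Hom_R(K\otimes_RL,E)$ shows that
  $V$ is in $\cB$.
\end{proof}

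Reduced products are a standard tool in the model theory of modules;
see \cite{JL}. We record the properties that are needed here.

\begin{chunk}
  \label{reduced}
  Let $\lambda$ be an infinite cardinal and $(M_j)_{j\in J}$ a family
  of $R$-modules with $|J|>\lambda$. Let $\sprod M_j$ be the submodule
  of the product whose elements have at most $\lambda$ nonzero
  coordinates. The \emph{reduced product} $\rprod M_j$ is defined by
  the exact sequence
  \begin{equation}
    \label{eq:reduced}
    0\longrightarrow\sprod M_j\longrightarrow{\textstyle\prod}M_j
    \longrightarrow\rprod M_j\longrightarrow0\,.
  \end{equation}
  All three terms are exact functors of the family. If every $M_j$ is
  nonzero, then so is $\rprod M_j$. An element of $R$ that acts
  bijectively on all but finitely many $M_j$ acts bijectively on
  $\rprod M_j$.

  A union of $\lambda$ sets of cardinality at most $\lambda$ has
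  cardinality at most $\lambda$. So for a free module $F$ of rank at
  most $\lambda$, the functor $\Hom_R(F,-)$ commutes with $\sprod$,
  and hence with $\rprod$. As $R$ is noetherian, a module $N$ with at
  most $\lambda$ generators has a resolution by such free modules, and
  exactness yields
  \begin{equation}
    \label{eq:commute}
    \begin{aligned}
      \Ext^i_R(N,\sprod M_j)&\cong\sprod\Ext^i_R(N,M_j)\,,\\
      \Ext^i_R(N,\rprod M_j)&\cong\rprod\Ext^i_R(N,M_j)\,.
    \end{aligned}
  \end{equation}
  In the same way $\rprod$ commutes with each functor
  $\hh^i(\Hom_R(K,-))$ and, $K$ being bounded, with their direct
  sum. Therefore $\cB$ is closed under reduced products.
\end{chunk}

\begin{proposition}
  \label{prp:build}
  Let $\fq\supseteq\fp$ be a prime and assume that $(\fq,T)$ reaches
  level $c\ge1$. There exist an $R$-module $M$ and an $R_\fq$-module
  $V$ in $\cB$ with
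  \begin{equation*}
    \col_T(M)\simeq\Sigma^{-c}V \quad\text{and}\quad
    \col_s(M)\simeq0 \ \text{ for every } s\in\fq\,.
  \end{equation*}
\end{proposition}

\begin{proof}
  We induct on $c$. For $c=1$, choose $t\in T$ and a maximal ideal
  $\m$ that contains $\fq+(t)$. Let $V=\Hom_R(L,E)$ be as in
  Lemma~\ref{lem:bcm}. It is an $R_\m$-module, so there is a
  surjection $F=R_\m^{(\Omega)}\to V$ for some set $\Omega$. Set
  $P=(\widehat{R_\m})^\Omega$. The inclusion $F\to P$ is pure, since
  tensoring it with a finitely generated module $N$ gives the
  injection $N_\m^{(\Omega)}\to(\widehat{N_\m})^\Omega$. Thus
  $F\otimes_RL\to P\otimes_RL$ is injective, and by adjunction
  $\Hom_R(P,V)\to\Hom_R(F,V)$ is surjective. Extending the map
  $F\to V$ to $P$ one gets an exact sequence
  \begin{equation*}
    0\longrightarrow M\longrightarrow P\longrightarrow V\longrightarrow0\,.
  \end{equation*}
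  As $\widehat{R_\m}$ is the endomorphism module of the $\m$-torsion
  injective module $\operatorname{E}_R(R/\m)$, the complex $\col_s(P)$
  is acyclic for all $s\in\m$. Together with Lemma~\ref{lem:bcm} this
  gives $\col_s(M)\simeq0$ for $s\in\fq$. By \ref{coloc} one has
  $\col_T(P)\simeq0$, as $t\in\m$, and $\col_T(V)\simeq V$, as $T$
  does not meet $\fq$. Hence $\col_T(M)\simeq\Sigma^{-1}V$.

  Now assume that $(\fq,T)$ reaches level $c+1$, and let $\lambda$,
  $T'$, and $J$ be as in \ref{level}. For every $\fr\in J$ the
  induction hypothesis provides an $R$-module $M_\fr$ and an
  $R_\fr$-module $V_\fr$ in $\cB$ (here the subscripts on $M$ and $V$
  are indices, not localizations) with
  \begin{equation*}
    \col_{T'}(M_\fr)\simeq\Sigma^{-c}V_\fr \quad\text{and}\quad
    \col_s(M_\fr)\simeq0 \ \text{ for every } s\in\fr\,.
  \end{equation*}
  Set $M=\sprod M_\fr$ and $V=\rprod V_\fr$. By \ref{reduced} the
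  module $V$ is in $\cB$. An element of $R\setminus\fq$ lies in only
  finitely many $\fr\in J$, so it acts bijectively on $V$; that is,
  $V$ is an $R_\fq$-module. An element $s\in\fq$ lies in every
  $\fr\in J$, so \eqref{eq:commute} with $N=R[s^{-1}]$ gives
  $\col_s(M)\simeq0$.

  The module $R[T'^{-1}]$ has at most $\lambda$ generators, so
  \eqref{eq:commute} also gives
  $\col_{T'}(\rprod M_\fr)\simeq\Sigma^{-c}V$. As $T$ contains $T'$
  and acts bijectively on $V$, it follows from \ref{coloc} that
  \begin{equation*}
    \col_T(\rprod M_\fr)\simeq\col_T(\Sigma^{-c}V)\simeq\Sigma^{-c}V\,.
  \end{equation*}
  On the other hand, every $\fr\in J$ meets $T$, so one has
  $\col_T(\prod M_\fr)\simeq\prod\col_T(M_\fr)\simeq0$. Applying
  $\col_T$ to \eqref{eq:reduced} now yields
  $\col_T(M)\simeq\Sigma^{-c-1}V$.
\end{proof}

\begin{corollary}
  \label{cor:build}
  If $\fp$ reaches level $c\ge0$, then there is an $R$-module $M$ with
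  $\inf\Ext^*_R(k(\fp),M)=h+c$. In particular, one has
  $\rho(\fp)\ge h+c$.
\end{corollary}

\begin{proof}
  For $c=0$ take the module from Lemma~\ref{lem:bcm} with
  $\fq=\fp$. For $c\ge1$ take $M$ and $V$ from
  Proposition~\ref{prp:build} with $\fq=\fp$. By \ref{coloc} one has
  \begin{equation*}
    \RHom_R(k(\fp),M)\simeq\RHom_R(k(\fp),\col_T(M))
    \simeq\Sigma^{-c}\RHom_{R_\fp}(k(\fp),V)\,,
  \end{equation*}
  and $V$ has depth $h$ over $R_\fp$. The module $M$ violates rigidity
  in every degree $n$ with $0\le n<h+c$.
\end{proof}

\begin{theorem}
  \label{thm:main}
  Let $R$ be a commutative noetherian ring and $\fp$ a prime ideal in
  $R$. With $e=\pd_{R/\fp}k(\fp)$ one has
  \begin{equation*}
    \dim R_\fp+e-2\le\rho(\fp)\le\dim R_\fp+e\,.
  \end{equation*}
  If $e\le2$ or $R/\fp$ is rich, then $\rho(\fp)=\dim R_\fp+e$
  holds. If $R/\fp$ is rich, then one also has
  $e=\min\{\dim R/\fp,\,\tau(R/\fp)+1\}$.
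\end{theorem}

\begin{proof}
  The upper bound is Theorem~\ref{thm:upper}. Apply
  Proposition~\ref{prp:level} to $D=R/\fp$ and then
  Corollary~\ref{cor:build}. Part (b) of the proposition gives the
  lower bound, also when $e$ is infinite, and part (a) gives equality
  for $e\le2$. If $D$ is rich, then part (c) gives the first
  inequality in
  \begin{equation*}
    h+\min\{\dim D,\,\tau(D)+1\}\le\rho(\fp)\le h+e\,,
  \end{equation*}
  and by \eqref{eq:pd} both are equalities.
\end{proof}

\begin{corollary}
  \label{cor:formula}
  Assume that $R$ is essentially of finite type over $\ZZ$, a field,
  or a complete noetherian local ring, or that $R$ contains a field of
  cardinality at least $2^{\aleph_0}$. For every prime ideal $\fp$ in
  $R$ one has
  \begin{align*}
    \rho(\fp)&=\dim R_\fp+\pd_{R/\fp}k(\fp)\\
             &=\dim R_\fp+\min\{\dim R/\fp,\,\tau(R/\fp)+1\}\,.
  \end{align*}
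\end{corollary}

\begin{proof}
  Set $D=R/\fp$. If $D$ is countable, then $\pd_Dk(\fp)$ is at most
  $1$, and it is $0$ only if $D$ is a field; so Theorem~\ref{thm:main}
  gives both equalities. It remains to show that $D$ is rich when
  $\aleph_0<|D|\le2^{\aleph_0}$. If $D$ contains a field $U$ with
  $|U|=|D|$, then this holds with $z=1$. The only other possibility is
  that $D$ contains a complete local domain that is not a field. Let
  $z\ne0$ be in the maximal ideal of that subring, and let $U$ be the
  set of sums $\sum_{i\ge0}\varepsilon_iz^i$ with
  $\varepsilon_i\in\{0,1\}$. Sums given by different sequences differ
  by a unit times a power of $z$. Hence $|U|=2^{\aleph_0}=|D|$, and
  $D$ is rich.
\end{proof}

\begin{corollary}
  \label{cor:CH}
  Assume the Continuum Hypothesis. For every prime ideal $\fp$ in
  every commutative noetherian ring $R$ one has
  $\rho(\fp)=\dim R_\fp+\pd_{R/\fp}k(\fp)$.
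\end{corollary}

\begin{proof}
  If $|R/\fp|\le\aleph_1$, then \eqref{eq:pd} gives
  $\pd_{R/\fp}k(\fp)\le2$. Otherwise one has $|R/\fp|>2^{\aleph_0}$,
  so $R/\fp$ is rich.
\end{proof}

\begin{remark}
  \label{rmk:open}
  Theorem~\ref{thm:main} shows, with no extra hypothesis, that
  $\rho(\fp)$ is finite if and only if $e=\pd_{R/\fp}k(\fp)$ is
  finite. It leaves the exact value open only when $3\le e<\infty$ and
  $R/\fp$ is not rich, which forces
  $\aleph_2\le|R/\fp|\le2^{\aleph_0}$. We do not know if
  $\rho(\fp)<\dim R_\fp+e$ can occur in this case. By
  Corollary~\ref{cor:CH}, the existence of such an example cannot be
  proved in ZFC, provided that ZFC is consistent.
\end{remark}

\section{Examples}
\noindent
The first two examples concern Corollary~\ref{cor:id}. The others
compare $\rho(\fp)$ with the earlier bounds and show how it depends on
cardinality.

\begin{example}
  \label{exa:sharp}
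  Let $(R,\m,k)$ be local and $\overline R$ a quotient of $R$ of
  dimension $d\ge1$. Lemma~\ref{lem:bcm}, applied to $\overline R$
  with both primes equal to the maximal ideal, yields a module $V$ of
  depth and dimension $d$ with $\col_s(V)\simeq0$ for all $s\in\m$. By
  \ref{coloc} one has $\Ext^*_R(k(\fp),V)=0$ for $\fp\ne\m$. Thus
  $\Ext^{d-1}_R(k(\fp),V)$ vanishes for every prime $\fp$, while
  $\Ext^d_R(k,V)$ does not. So the bound $n\ge\dim_RM$ in
  Corollary~\ref{cor:id} cannot be lowered.
\end{example}

\begin{example}
  \label{exa:Z}
  The $\ZZ$-module $M=\bigoplus_p\ZZ/p\ZZ$, where $p$ runs through the
  prime numbers, has dimension $0$. The product $P=\prod_p\ZZ/p\ZZ$
  satisfies $\Ext^*_\ZZ(\QQ,P)=0$, and $P/M$ is a nonzero $\QQ$-vector
  space. Hence one has $\Hom_\ZZ(\QQ,M)=0$ and
  $\Ext^1_\ZZ(\QQ,M)\cong P/M\ne0$. At a single prime, therefore,
  rigidity can fail in degree $\dim_RM$.
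\end{example}

\begin{example}
  \label{exa:both}
  Let $d\ge2$, and set $R=\QQ[x_1,\dots,x_d][[y]]$ and $\fp=(y)$. As
  $R/\fp$ is countable and not a field, Theorem~\ref{thm:main} gives
  $\rho(\fp)=2$. The bound from \cite{CFT} is
  $\dim R=\dim R_\fp+\dim R/\fp=d+1$. The bound from \cite{CIM} is
  $1+\pd_RR_\fp$, which is at least $3$. Indeed, the pair
  $(0,R\setminus\fp)$ reaches level $2$, as one sees by taking
  $T'=\{x_1\}$ and for $J$ the uncountable set of primes $(x_2+f)$
  with $f\in y\QQ[[y]]$. So Proposition~\ref{prp:build}, applied to
  the zero ideal, yields a module $M$ with $\Ext^2_R(R_\fp,M)\ne0$.
\end{example}

\begin{example}
  Let $R=\mathbb{C}[x,y,z]$ and let $Q$ be its field of fractions. By
  Corollary~\ref{cor:formula} one has $\rho(0)=2$ if
  $2^{\aleph_0}=\aleph_1$, and $\rho(0)=3$ otherwise. Thus the
  statement
  \begin{equation*}
    \Ext^2_R(Q,M)=0 \ \text{ implies } \ \Ext^3_R(Q,M)=0
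    \ \text{ for every $R$-module } M
  \end{equation*}
  is equivalent to the Continuum Hypothesis. Osofsky \cite{Os} proved
  the corresponding equivalence for vanishing of the whole functor
  $\Ext^3_R(Q,-)$.
\end{example}

\begin{example}
  Let $k$ be an infinite field and $R$ Nagata's noetherian domain of
  infinite Krull dimension, a localization of $k[x_1,x_2,\dots]$; see
  \cite[Appendix~A1]{Ng}. It is rich, as $|R|=|k|$. If $|k|=\aleph_t$
  for an integer $t$, then Theorem~\ref{thm:main} gives
  $\rho(0)=t+1$. If $|k|\ge\aleph_\omega$, then it gives
  $\rho(0)=\infty$, so there is no degree in which
  $\Ext^*_R(k(0),-)$ is rigid.
\end{example}

\end{document}
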